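\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[A Short Proof for the Crandall--Pazy Class]{A Short Proof of the Characterizations of the Crandall--Pazy Class on Hilbert Spaces and an Application to Decay Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakaiki showed that, for a $C_0$-semigroup $(e^{-tA})_{t\geq 0}$ on a Hilbert space and $0<\beta\leq 1$, the bound $\|Ae^{-tA}\|=O(t^{-1/\beta})$ as $t\to 0+$ is equivalent both to a pointwise and to an integral condition on the resolvent. We give a short direct proof of this theorem. The difficult implication is obtained by multiplying an orbit by a smooth cutoff and applying the Plancherel theorem once. As a supplement, we remove the logarithmic factor from Wakaiki's decay estimates for Crank--Nicolson schemes and inverse generators.
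\end{abstract}

\maketitle

\section{Introduction}
Let $-A$ generate a $C_0$-semigroup $(e^{-tA})_{t\geq 0}$ on a Banach space $X$. The abstract Cauchy problem
\begin{equation}\label{eq:ACP}
\begin{cases}
\dot u(t)=-Au(t), & t\geq 0,\\
u(0)=x, & x\in X,
\end{cases}
\end{equation}
has the mild solution $u(t)=e^{-tA}x$. All such solutions are differentiable on $(0,\infty)$ exactly when $e^{-tA}X\subset D(A)$ for every $t>0$, and the semigroup is then called \emph{immediately differentiable}; see \cite[Section~II.4]{EN}. The following class, which goes back to \cite{CP}, is defined by the size of $\dot u$ near the initial time.

\begin{definition}
Let $0<\beta\leq 1$. An immediately differentiable semigroup $(e^{-tA})_{t\geq 0}$ belongs to the \emph{Crandall--Pazy class with parameter $\beta$} if $\|Ae^{-tA}\|=O(t^{-1/\beta})$ as $t\to 0+$.
\end{definition}

Crandall and Pazy \cite{CP} proved that every semigroup in this class satisfies $\|(i\eta+A)^{-1}\|=O(|\eta|^{-\beta})$ as $|\eta|\to\infty$. The known converses on Banach spaces involve a loss: from this resolvent bound one gets $\|Ae^{-tA}\|=O(t^{1-2/\beta})$ by \cite{CP}, and $O(t^{-1/\beta-\varepsilon})$ for every $\varepsilon>0$ by \cite{EEE}. Wakaiki \cite{W1} discovered that nothing is lost on Hilbert spaces. We quote his result for bounded semigroups here; the general form, which is the one we prove, is Theorem~\ref{thm:main}.

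\begin{theorem}[Wakaiki]\label{thm:intro}
Suppose that $(e^{-tA})_{t\geq 0}$ is a bounded $C_0$-semigroup on a Hilbert space $H$ and that $A$ has no spectrum on $i\mathbb R$. For $0<\beta\leq 1$, each of the following conditions implies the other two:
\begin{enumerate}
\item[(i)] $(e^{-tA})_{t\geq0}$ belongs to the Crandall--Pazy class with parameter $\beta$.
\item[(ii)] $\|(i\eta+A)^{-1}\|=O(|\eta|^{-\beta})$ as $|\eta|\to\infty$.
\item[(iii)] To every $q\in(0,1/2)$ there corresponds $M>0$ with
\[
\sup_{\xi>1}\xi^{1-2q}\int_{-\infty}^{\infty}\|A^{\beta q}(\xi+i\eta+A)^{-1}x\|^2d\eta\leq M\|x\|^2,\quad x\in H.
\]
\end{enumerate}
\end{theorem}

The difficulty lies in (ii) $\Rightarrow$ (i), for which we know of three earlier arguments. The proof in \cite{W1} shifts $A$ to an operator $B$ with an exponentially stable semigroup and bounds $B^{\beta}(\lambda+B)^{-1}$ on the right half-plane. It then invokes the transference argument of Batty, Chill, and Tomilov \cite[Theorem~4.7]{BCT} and interpolates between fractional powers. A second argument, outlined in \cite{W1}, combines the operator matrix method of Borichev and Tomilov \cite{BT} with \cite{EEE} and the generation theorem of \cite{G,SF}. A third \cite[Theorem~5.1]{W2} covers more general rates by adapting the method of Rozendaal, Seifert, and Stahn \cite{RSS}, in which an orbit is decomposed by convolution and the parts are estimated separately.

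Our proof rests on one identity. If $u$ is a classical solution of \eqref{eq:ACP} and $\varphi\in C_c^\infty(0,\infty)$, then
\[
\widehat{\varphi u}(\eta)=(i\eta+A)^{-n}\,\widehat{\varphi^{(n)}u}(\eta)
\]
wherever the resolvent exists. For $n\geq 1/\beta$, condition (ii) turns this into an $L^2$-bound for $(\varphi u)'$, and (i) follows. There is no shift of the generator, no fractional power, and no resolvent estimate off the imaginary axis. We also shorten the proof of (iii) $\Rightarrow$ (i), by replacing the inversion formula and the adjoint semigroup used in \cite{W1} with an average in time. Beyond basic semigroup theory, the whole proof needs only the Plancherel theorem and, for (iii), textbook properties of fractional powers.

Several ingredients have earlier sources. Cutting off an orbit, applying the Plancherel theorem, and passing from $L^2$ to pointwise bounds is how Helffer and Sj\"ostrand \cite{HS} prove the Gearhart--Pr\"uss theorem; see also \cite{BZ}. Treating high frequencies by powers of the resolvent is an idea found in \cite{RSS,W2}. What we add is to iterate the cutoff identity on a short time interval, so that the frequency splitting becomes a single pointwise inequality. The two easy implications, (i) $\Rightarrow$ (ii) and (i) $\Rightarrow$ (iii), are proved essentially as in \cite{CP} and \cite{W1}, respectively.

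In \cite{W1}, the characterizations are applied to the Crank--Nicolson scheme for \eqref{eq:ACP}. With step sizes $2/\omega_k$, its $n$th iterate is $(-1)^n\prod_{k=1}^nV_{\omega_k}(A)x$, where $V_\omega(A)\coloneqq(A-\omega)(A+\omega)^{-1}$. For exponentially stable semigroups in the Crandall--Pazy class on Hilbert spaces, and for step sizes in a compact subset of $(0,\infty)$, the estimate
\[
\bigg\|\bigg(\prod_{k=1}^nV_{\omega_k}(A)\bigg)A^{-\alpha}\bigg\|=O\big(n^{-\alpha/(2-\beta)}\big)\quad\text{as $n\to\infty$}
\]
is obtained there up to a logarithmic factor. The factor is removed when $(e^{-tA^{-1}})_{t\geq0}$ is bounded, and the general case is left open. We show that the factor can always be removed.

Section~\ref{sec:char} contains the complete proof of the characterizations. Section~\ref{sec:decay}, on which that proof does not depend, treats the decay estimates.

\subsubsection*{Notation}
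Throughout, $H$ is a complex Hilbert space. We write $D(A)$ and $\sigma(A)$ for the domain and the spectrum of $A$, and $\|\cdot\|_2$ for the $L^2$-norm on $\mathbb R$. The Fourier transform is $\hat u(\eta)\coloneqq\int_{\mathbb R}e^{-i\eta s}u(s)ds$, so the Plancherel theorem for $H$-valued functions reads $\|\hat u\|_2^2=2\pi\|u\|_2^2$. The letter $C$ denotes a constant that may change from line to line but does not depend on the variables $x$, $t$, $\xi$, $\eta$.

\section{Characterizations of the Crandall--Pazy class}\label{sec:char}
In this section, $-A$ is the generator of an arbitrary $C_0$-semigroup $T(t)\coloneqq e^{-tA}$ on $H$. Its exponential growth bound is denoted by $\omega_A$, and $K\coloneqq\sup_{0\leq t\leq1}\|T(t)\|$.

\subsection{Fractional powers and the moment inequality}
The following standard facts are needed only for the integral condition; see \cite[Section~3.1 and Proposition~6.6.4]{Haase}. Let $-B$ generate a bounded $C_0$-semigroup. The powers $B^\theta$, $\theta>0$, are closed, commute with the semigroup and the resolvent, and satisfy $B^\theta B^\gamma=B^{\theta+\gamma}$. If $0<\theta<\gamma$, then $D(B^\gamma)\subset D(B^\theta)$ and
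\begin{equation}\label{eq:moment}
\|B^\theta x\|\leq C\|x\|^{1-\theta/\gamma}\|B^\gamma x\|^{\theta/\gamma},\quad x\in D(B^\gamma).
\end{equation}

\subsection{The characterizations and their proof}
We call a triple of real numbers $(b,c,q)$ \emph{admissible} if $(e^{-bt}T(t))_{t\geq0}$ is bounded, $c>\omega_A$, and $0<q<1/2$.

\begin{theorem}\label{thm:main}
For $0<\beta\leq1$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $(T(t))_{t\geq0}$ belongs to the Crandall--Pazy class with parameter $\beta$.
\item[(ii)] The set $\sigma(A)\cap i\mathbb R$ is bounded, and $\|(i\eta+A)^{-1}\|=O(|\eta|^{-\beta})$ as $|\eta|\to\infty$.
\item[(iii)] For every admissible triple $(b,c,q)$, there is $M>0$ with
\begin{equation}\label{eq:int}
\sup_{\xi>c}|\xi|^{1-2q}\int_{-\infty}^\infty\|(A+b)^{\beta q}(\xi+i\eta+A)^{-1}x\|^2d\eta\leq M\|x\|^2,\quad x\in H.
\end{equation}
\item[(iii)$'$] The estimate \eqref{eq:int} holds for some admissible triple and some $M>0$.
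\end{enumerate}
\end{theorem}

The choice $b=c$ gives \cite[Theorem~2.3]{W1}; we write $|\xi|$ so that \eqref{eq:int} is meaningful also for $c<0$. The choice $b=0$, $c=1$ gives Theorem~\ref{thm:intro}.

By the semigroup law, (i) holds if and only if
\begin{equation}\label{eq:CP}
T(t)H\subset D(A)\quad\text{and}\quad\|AT(t)\|\leq Ct^{-1/\beta}
\end{equation}
for all sufficiently small $t>0$, and in that case \eqref{eq:CP} extends to $0<t\leq1$. The next lemma allows us to check such bounds in the mean. It will be used for $G=A$ and $G=(A+b)^{\beta q}$.

\begin{lemma}\label{lem:mean}
Let $G$ be a closed operator such that $D(A)\subset D(G)$ and $GT(s)x=T(s)Gx$ for all $x\in D(A)$ and $s\geq0$. If $0<t\leq1$ and $N>0$ satisfy
\[
\int_{t/3}^{2t/3}\|GT(s)x\|^2ds\leq tN^2\|x\|^2,\quad x\in D(A),
\]
then $T(t)H\subset D(G)$ and $\|GT(t)\|\leq\sqrt3KN$.
\end{lemma}
\begin{proof}
For $x\in D(A)$ and $0\leq s\leq t$, we have $\|GT(t)x\|\leq K\|GT(s)x\|$. Squaring and averaging over $[t/3,2t/3]$ gives $\|GT(t)x\|\leq\sqrt3KN\|x\|$. The assertion follows because $D(A)$ is dense and $G$ is closed.
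\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii) $\Rightarrow$ (i).
Choose $L,\eta_0\geq1$ such that $\|(i\eta+A)^{-1}\|\leq L|\eta|^{-\beta}$ for $|\eta|\geq\eta_0$. Fix an integer $n\geq1/\beta$ and a function $\psi\in C_c^\infty(0,1)$ equal to $1$ on $[1/3,2/3]$. Let $x\in D(A)$ and $0<t\leq\eta_0^{-\beta}$, and put $r\coloneqq t^{-1/\beta}\geq\eta_0$. For $k=0,\dots,n$, define
\[
u_k(s)\coloneqq t^{-k}\psi^{(k)}(s/t)\,T(s)x,\quad 0<s<t,
\]
and extend $u_k$ by zero to $\mathbb R$. These functions are continuously differentiable with values in $H$ and continuous with values in $D(A)$. They satisfy
\[
u_k'+Au_k=u_{k+1}\quad(k<n),\qquad t^k\|u_k\|_2\leq K\|\psi^{(k)}\|_2\,t^{1/2}\|x\|.
\]
Taking Fourier transforms gives $(i\eta+A)\hat u_k(\eta)=\hat u_{k+1}(\eta)$. Hence, for $|\eta|\geq r$, we have $\hat u_0(\eta)=(i\eta+A)^{-n}\hat u_n(\eta)$ and
\begin{equation}\label{eq:high}
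|\eta|\,\|(i\eta+A)^{-1}\|^n\leq L^n|\eta|^{1-n\beta}\leq L^nr^{1-n\beta}=L^nrt^n.
\end{equation}
Distinguishing the cases $|\eta|<r$ and $|\eta|\geq r$, we obtain
\[
|\eta|\,\|\hat u_0(\eta)\|\leq r\big(\|\hat u_0(\eta)\|+L^nt^n\|\hat u_n(\eta)\|\big),\quad\eta\in\mathbb R.
\]
By the Plancherel theorem,
\[
\|u_0'\|_2\leq r\big(\|u_0\|_2+L^nt^n\|u_n\|_2\big)\leq Crt^{1/2}\|x\|.
\]
Since $u_0'(s)=-AT(s)x$ on $[t/3,2t/3]$, Lemma~\ref{lem:mean} with $G=A$ and $N=Cr$ yields \eqref{eq:CP}.

\smallskip
(i) $\Rightarrow$ (ii).
Choose $L\geq1$ such that $\|AT(t)\|\leq Lt^{-1/\beta}$ for $0<t\leq1$. Given $|\eta|\geq2L$, put $t\coloneqq(2L/|\eta|)^\beta$ and
\[
Qx\coloneqq\int_0^te^{-i\eta s}T(s)x\,ds+\frac{e^{-i\eta t}}{i\eta}T(t)x,\qquad E\coloneqq\frac{e^{-i\eta t}}{i\eta}AT(t).
\]
Then $Q$ maps $H$ into $D(A)$ and $\|E\|\leq1/2$. The operator $i\eta+A$ sends the integral to $x-e^{-i\eta t}T(t)x$, so $(i\eta+A)Q=I+E$ on $H$. Likewise, $Q(i\eta+A)=I+E$ on $D(A)$. Thus $i\eta+A$ is invertible, and
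\[
\|(i\eta+A)^{-1}\|\leq2\|Q\|\leq2K\big(t+|\eta|^{-1}\big)\leq C|\eta|^{-\beta}.
\]

\smallskip
It remains to prove (i) $\Rightarrow$ (iii) and (iii)$'$ $\Rightarrow$ (i), since (iii) $\Rightarrow$ (iii)$'$ is trivial. For an admissible triple $(b,c,q)$, write $B\coloneqq A+b$ and $\theta\coloneqq\beta q$. If $x\in D(A)$ and $\xi>c$, the Plancherel theorem applied to the orbit of $B^\theta x$ gives
\begin{equation}\label{eq:Pl}
\int_{-\infty}^\infty\|B^\theta(\xi+i\eta+A)^{-1}x\|^2d\eta=2\pi\int_0^\infty e^{-2\xi s}\|B^\theta T(s)x\|^2ds.
\end{equation}

\smallskip
(i) $\Rightarrow$ (iii).
By \eqref{eq:moment} with $\gamma=1$ and \eqref{eq:CP}, we have $\|B^\theta T(s)\|\leq Cs^{-q}$ for $0<s\leq1$. Fix $a\in(\omega_A,c)$. Writing $B^\theta T(s)=B^\theta T(1)T(s-1)$ for $s>1$, we see that
\[
\|B^\theta T(s)\|\leq Cs^{-q}e^{as},\quad s>0.
\]
The right-hand side of \eqref{eq:Pl} is therefore at most $C\,\Gamma(1-2q)(\xi-a)^{2q-1}\|x\|^2$. As $|\xi|/(\xi-a)$ is bounded for $\xi>c$, this proves \eqref{eq:int} for $x\in D(A)$. Each operator $B^\theta(\xi+i\eta+A)^{-1}$ is bounded, so Fatou's lemma extends \eqref{eq:int} to all $x\in H$.

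\smallskip
(iii)$'$ $\Rightarrow$ (i).
Let $0<t<1/(1+|c|)$. Using \eqref{eq:Pl} and \eqref{eq:int} with $\xi=1/t$, we obtain
\[
\int_0^t\|B^\theta T(s)x\|^2ds\leq e^2\int_0^\infty e^{-2s/t}\|B^\theta T(s)x\|^2ds\leq Ct^{1-2q}\|x\|^2,\quad x\in D(A).
\]
By Lemma~\ref{lem:mean}, $T(t)H\subset D(B^\theta)$ and $\|B^\theta T(t)\|\leq Ct^{-q}$. Fix an integer $n>1/\theta$. The operator $B^{n\theta}T(t)=(B^\theta T(t/n))^n$ is defined on all of $H$ and has norm at most $Ct^{-nq}$. Hence $T(t)H\subset D(A)$, and \eqref{eq:moment} with the exponents $1<n\theta$ gives
\[
\|BT(t)\|\leq C(t^{-nq})^{1/(n\theta)}=Ct^{-1/\beta}.
\]
Since $A=B-b$, this is \eqref{eq:CP}.
\end{proof}

\begin{remark}
The proof of (ii) $\Rightarrow$ (i) also gives the more general estimate of \cite[Theorem~5.1]{W2}. Suppose that $\|(i\eta+A)^{-1}\|\leq1/F(|\eta|)$ for $|\eta|\geq\eta_0$, where $F$ is positive and continuous and has positive increase. The latter means that there are $c_0,\gamma>0$ with $F(\lambda s)\geq c_0\lambda^\gamma F(s)$ for all $\lambda\geq1$ and $s\geq\eta_0$. Take $n\geq1/\gamma$ and, for small $t$, let $r\geq\eta_0$ be the least solution of $F(r)=1/t$. Then the left-hand side of \eqref{eq:high} is at most $c_0^{-n}rt^n$ for $|\eta|\geq r$. The rest of the argument is unchanged and yields $\|AT(t)\|\leq Cr=CF^{-1}(1/t)$.
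\end{remark}

\section{Decay estimates without logarithmic factors}\label{sec:decay}
The following theorem sharpens the estimates for the Crandall--Pazy class in \cite[Section~3]{W1}, and it dispenses with the boundedness of $(e^{-tA^{-1}})_{t\geq0}$ that is assumed for these rates in \cite[Section~4]{W1}. The examples in \cite[Section~3]{W1} show that the exponent cannot be increased in general.

\begin{theorem}\label{thm:decay}
Suppose that $(e^{-tA})_{t\geq0}$ is an exponentially stable semigroup on $H$ in the Crandall--Pazy class with parameter $\beta\in(0,1]$. Given $\alpha>0$ and $0<\omega_{\min}\leq\omega_{\max}<\infty$, there is $M>0$ such that
\[
\bigg\|\bigg(\prod_{k=1}^nV_{\omega_k}(A)\bigg)A^{-\alpha}\bigg\|\leq\frac{M}{n^{\alpha/(2-\beta)}}\quad\text{and}\quad\big\|e^{-tA^{-1}}A^{-\alpha}\big\|\leq\frac{M}{t^{\alpha/(2-\beta)}}
\]
for all $n\geq1$, all $\omega_1,\dots,\omega_n\in[\omega_{\min},\omega_{\max}]$, and all $t>0$.
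\end{theorem}

\subsection{A norm estimate}
Let $-B$ generate a bounded $C_0$-semigroup on $H$, and now put $K\coloneqq\sup_{s\geq0}\|e^{-sB}\|$. If $f$ is the Laplace transform of a bounded measure $\mu$ on $[0,\infty)$, the Hille--Phillips calculus defines $f(B)x\coloneqq\int e^{-sB}x\,\mu(ds)$. This calculus is an algebra homomorphism. For $c,\gamma>0$, it maps $(z+c)^{-\gamma}$, the transform of $s^{\gamma-1}e^{-cs}/\Gamma(\gamma)$, to $(B+c)^{-\gamma}$; see \cite[Section~3.3]{Haase}.

The next lemma is a variant of the basic estimate for the $\mathcal B$-calculus of Batty, Gomilko, and Tomilov \cite{BGT1}, which is the tool used in \cite{W1}. We allow higher powers of the resolvent, as in the $\mathcal D$-calculus of \cite{BGT2}.

\begin{lemma}\label{lem:calc}
Let $f$ be the Laplace transform of $g\in L^1(0,\infty)$, let $m\geq1$ be an integer, and set
\[
\Phi(\xi)\coloneqq\xi^m\sup_{\eta\in\mathbb R}|f(\xi-i\eta)|\,\|(\xi+i\eta+B)^{-1}\|^m,\quad\xi>0.
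\]
Then $\displaystyle\|f(B)\|\leq2^m(m+1)K^2\int_0^\infty\Phi(\xi)\frac{d\xi}{\xi}$.
\end{lemma}
\begin{proof}
Let $x,y\in H$ be unit vectors, and write $R\coloneqq(\xi+i\eta+B)^{-1}$. By the Plancherel theorem, the integrals of $\|Rx\|^2$ and $\|R^*y\|^2$ over $\eta\in\mathbb R$ are at most $\pi K^2/\xi$. Moreover,
\[
|\langle R^{m+2}x,y\rangle|\leq\|R\|^m\|Rx\|\,\|R^*y\|,
\]
so the left-hand side is integrable in $\eta$. Fourier inversion gives
\[
s^{m+1}e^{-\xi s}\langle e^{-sB}x,y\rangle=\frac{(m+1)!}{2\pi}\int_{-\infty}^\infty e^{i\eta s}\langle R^{m+2}x,y\rangle d\eta,\quad s>0.
\]
Multiply by $\xi^mg(s)e^{-\xi s}$ and integrate in $s$. On the right, this replaces $e^{i\eta s}$ by $\xi^mf(\xi-i\eta)$. Hence, by the Cauchy--Schwarz inequality,
\[
\bigg|\int_0^\infty\xi^ms^{m+1}e^{-2\xi s}g(s)\langle e^{-sB}x,y\rangle ds\bigg|\leq\frac{(m+1)!\,K^2}{2}\,\frac{\Phi(\xi)}{\xi}.
\]
Now integrate in $\xi$, using Fubini's theorem and $\int_0^\infty\xi^ms^{m+1}e^{-2\xi s}d\xi=m!/2^{m+1}$.
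\end{proof}

\subsection{Crank--Nicolson schemes and inverse generators}
\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Choose $c>0$ so small that the semigroup generated by $-B$, where $B\coloneqq A-c$, is still exponentially stable. It also belongs to the Crandall--Pazy class with parameter $\beta$, so Theorem~\ref{thm:main} gives $\|(i\eta+B)^{-1}\|\leq C(1+|\eta|)^{-\beta}$ for all $\eta\in\mathbb R$.

Let $z=\xi+i\eta$ with $\xi>0$, and put $\rho\coloneqq|z+c|$. Since $\xi\|(z+B)^{-1}\|\leq K$, the resolvent identity shows that $\|(z+B)^{-1}\|\leq(1+K)\|(i\eta+B)^{-1}\|$. As $\rho^\beta\leq C((1+|\eta|)^\beta+\xi)$, we conclude that
\begin{equation}\label{eq:res}
\|(z+B)^{-1}\|\leq\min\{K/\xi,\,C\rho^{-\beta}\}.
\end{equation}

The two operators in the theorem are $f(B)$ for
\[
f(z)=\frac1{(z+c)^\alpha}\prod_{k=1}^n\Big(1-\frac{2\omega_k}{z+c+\omega_k}\Big)
\]
and
\[
f(z)=\frac{e^{-t/(z+c)}}{(z+c)^\alpha}=\sum_{k=0}^\infty\frac{(-t)^k}{k!\,(z+c)^{\alpha+k}},
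\]
respectively. Both functions are Laplace transforms of $L^1$-functions, because $(z+c)^{-\gamma}$ is the transform of a function of $L^1$-norm $c^{-\gamma}$. Both satisfy
\begin{equation}\label{eq:f}
|f(\xi\pm i\eta)|\leq\rho^{-\alpha}e^{-\tau\xi/\rho^2}.
\end{equation}
For the second function, this is immediate with $\tau=t$. For the first, it holds with $\tau=\kappa n$, where $\kappa\coloneqq2\omega_{\min}(1+\omega_{\max}/c)^{-2}$, since
\[
\bigg|\frac{z+c-\omega_k}{z+c+\omega_k}\bigg|^2=1-\frac{4\omega_k(\xi+c)}{|z+c+\omega_k|^2}\leq e^{-2\kappa\xi/\rho^2}.
\]

Fix an integer $m>\alpha/(2-\beta)$. For every $\gamma>0$, we have $\rho^{-\gamma}e^{-\tau\xi/\rho^2}\leq C_\gamma(\tau\xi)^{-\gamma/2}$ with $C_\gamma$ depending only on $\gamma$. Thus \eqref{eq:res} and \eqref{eq:f} give
\[
\Phi(\xi)\leq C\min\big\{(\tau\xi)^{-\alpha/2},\ \xi^m(\tau\xi)^{-(\alpha+m\beta)/2}\big\},
\]
where $C$ is independent of $n$, $t$, and $(\omega_k)$. Substituting $\xi=\tau^{\beta/(2-\beta)}s$ in Lemma~\ref{lem:calc}, we obtain
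\[
\|f(B)\|\leq\frac{C}{\tau^{\alpha/(2-\beta)}}\int_0^\infty\min\big\{s^{-\alpha/2},\ s^{(m(2-\beta)-\alpha)/2}\big\}\frac{ds}{s}.
\]
The integral is finite by the choice of $m$, and both estimates follow.
\end{proof}

\end{document}
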